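\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
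\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Algebraic \texorpdfstring{$K$}{K}-theory and the rate of descent for blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Artin--Rees form of pro-descent for algebraic $K$-theory: in degrees at most $i$, the obstruction to descent for an abstract blow-up dies on passing from the $(n+ci)$-th to the $n$-th thickening of the center. Linear growth in $i$ is necessary in general, whereas a constant shift suffices if the complement of the center is smooth. As applications we obtain pro-descent for spectral schemes and Weibel's vanishing for actions of reductive groups in characteristic zero.
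\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon \tilde X\to X$ be a proper morphism of noetherian schemes which is an isomorphism over the complement $U$ of a closed subscheme $Y$. These data define an \emph{abstract blow-up square}
\begin{equation}\label{eq.square}
\begin{split}
\xymatrix{
\tilde X \ar[d]_f & E=Y\times_X\tilde X \ar[l] \ar[d] \\
X & \ar[l] Y.
}
\end{split}
\end{equation}
Write $I$ for the ideal of $Y$, and $Y_n\subseteq X$, $E_n\subseteq\tilde X$ for the subschemes cut out by $I^n$. The obstruction to a Mayer--Vietoris sequence for the $n$-th thickened square is the birelative spectrum
\begin{equation}\label{eq.birel}
F_n=\fib\bigl(K(X,Y_n)\to K(\tilde X,E_n)\bigr).
\end{equation}

Kerz, Strunk and Tamme \cite[Thm.~A]{KST} proved that for each $i$ the tower of groups $(\pi_iF_n)_n$ is pro-zero, and deduced Weibel's conjecture from this. Important cases were known before through the work of Corti\~nas \cite{Cor}, Geisser--Hesselholt \cite{GH} and Morrow \cite{Mor}. Their theorem has since been extended to connective localizing invariants by Land--Tamme \cite[Thm.~A.8]{LT}, to stacks with affine diagonal and nice stabilizers by Bachmann--Khan--Ravi--Sosnilo \cite[Thm.~C]{BKRS}, and to non-noetherian derived schemes by Kelly--Saito--Tamme \cite[Thm.~A]{KeST}.

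None of these results says how far one has to go in the tower. For coherent cohomology the answer is part of the theorem on formal functions: as in the Artin--Rees lemma, a fixed number of steps is enough. Our main result gives the answer for $K$-theory.

\begin{introthm}\label{thm.main}
For any abstract blow-up square~\eqref{eq.square} of noetherian schemes there is an integer $c$ such that the transition map
\[
\tau_{\le i}F_{n+ci}\to\tau_{\le i}F_n
\]
is null for all $n\ge1$ and $i\ge1$. The same holds if $f$ is a representable morphism of admissible algebraic stacks, and for any connective localizing invariant in place of $K$-theory.
\end{introthm}

For example, if a class in $K_i(\tilde X)$ and a class in $K_i(Y_{n+ci})$ agree on $E_{n+ci}$, then some class in $K_i(X)$ induces the first one on $\tilde X$ and the second one on $Y_n$.

Admissible stacks are introduced in Definition~\ref{def.adm}. They include all noetherian algebraic spaces and, in characteristic zero, the quotient $[X/G]$ of any $G$-quasi-projective scheme by any linear algebraic group. Here the stabilizers need not be nice, or even reductive. What makes such stacks accessible is a resolution technique of Levy--Sosnilo \cite{LS}; see also \cite[App.~B]{Low} for descent of truncating invariants along equivariant abstract blow-ups.

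Up to the value of $c$, the bound in Theorem~\ref{thm.main} is optimal for every $n$. This is seen already for a union of coordinate planes.

\begin{introthm}\label{thm.sharp}
Let $X=\Spec\Q[a,x,y]/(axy)$, let $\tilde X=V(xy)$ and let $Y=V(a)$. For all $m\ge n\ge1$ and all $i\ge2(m-n)+5$ the map $\pi_iF_m\to\pi_iF_n$ is non-zero.
\end{introthm}

In particular $(F_n)_n$ need not vanish in the $\infty$-category of pro-spectra; only its truncations do. Some hypothesis on the invariant is also needed, because for the localizing invariant $\bigoplus_{j\in\Z}K[j]$ not even the tower $(\pi_0F_n)_n$ is pro-zero. So the extension of pro-descent to arbitrary localizing invariants stated in the introduction of \cite{BKRS} requires a further assumption.

In this example $U$ is singular. If it is smooth, as for a resolution of singularities of a variety over a perfect field, then both restrictions disappear.

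\begin{introthm}\label{thm.smooth}
Let $k$ be a regular noetherian ring of finite dimension. Consider a square~\eqref{eq.square} of schemes of finite type over $k$ with $U$ smooth over $k$. For $K$-theory, and for any other localizing invariant of $k$-linear categories, there is an integer $c$ such that $F_{n+c}\to F_n$ is null for all $n\ge1$.
\end{introthm}

Kelly, Saito and Tamme ask in the introduction of \cite{KeST} whether pro-descent holds for spectral schemes, where derived blow-ups are not available. Our method gives a positive answer. Following them, we call a square of pro-spectra \emph{weakly cartesian} if all truncations of its total fibre are pro-zero.

\begin{introthm}\label{thm.spectral}
Let $f\colon\tilde X\to X$ be a proper, locally almost finitely presented morphism of quasi-compact, quasi-separated spectral schemes. Assume that $f$ is an equivalence outside a closed subset $Y$ with quasi-compact complement. Then for every connective localizing invariant $L$ the square
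\[
\xymatrix{
L(X)\ar[r]\ar[d] & L(X^\wedge_Y)\ar[d]\\
L(\tilde X)\ar[r] & L(\tilde X^\wedge_Y)
}
\]
is weakly cartesian.
\end{introthm}

Finally, Theorem~\ref{thm.main} lets us carry over the proof of Weibel's conjecture in \cite{KST} to equivariant $K$-theory. For tori and finite groups the result is in \cite[Thm.~D]{BKRS}, and for homotopy $K$-theory compare \cite{HK}.

\begin{introcor}\label{cor.weibel}
Let $G$ be a reductive group over a field of characteristic zero. Let $X$ be a $G$-scheme of finite type and of dimension $d$ which carries an ample $G$-linearized line bundle.
\begin{itemize}
\item[(i)] The group $K_i^G(X)$ vanishes for $i<-d$.
\item[(ii)] If $V\to X$ is an equivariant vector bundle, then $K_i^G(X)\to K_i^G(V)$ is bijective for $i\le-d$.
\end{itemize}
\end{introcor}

We do not make the constants explicit, and we do not treat non-representable morphisms or stacks of infinite cohomological dimension.

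\subsection*{Overview}

The proof of Theorem~\ref{thm.main} rests on an elementary observation. If $B$ and $C$ are commutative algebras, then any map from a $B$-module to a $C$-module is linear over $B\times_{B\otimes C}C$. This turns null-homotopies into coherent module structures, and it does so at an additive cost in the exponents. We use it in three steps.
\begin{itemize}
\item[\it Step 1.] For a connective algebra $R$ supported over $Y$, the fibres of $K(R)\to K(R\otimes\sO/I^n)$ obey the linear bound, see Propositions~\ref{prop.torsion} and~\ref{prop.adic}.
\item[\it Step 2.] A localizing invariant which vanishes on all such algebras inverts $f$, see Theorem~\ref{thm.devissage}. The geometric part of this step follows \cite{KST}, and excision comes from \cite{LT}.
\item[\it Step 3.] The first two steps prove the theorem with $E_n$ replaced by the derived fibre product. A uniform estimate for Tor-sheaves brings us back to $E_n$, see Lemma~\ref{lem.tor}.
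\end{itemize}

Section~\ref{sec.prelim} collects preliminaries, and Sections~\ref{sec.nil}--\ref{sec.proof} contain the three steps. Theorems~\ref{thm.sharp} and~\ref{thm.smooth} are proved in Section~\ref{sec.uniform}, and Theorem~\ref{thm.spectral} and Corollary~\ref{cor.weibel} in Section~\ref{sec.app}.

\subsection*{Notation}

Categories are $\infty$-categories, and $\Hom$ denotes mapping spectra. Tensor products, pullbacks and pushforwards of modules are derived. An algebra is an $E_1$-algebra, a commutative algebra is an $E_\infty$-algebra, and modules are right modules unless stated otherwise. An object is $j$-connective if its homotopy vanishes in degrees $<j$. Spectral schemes have connective structure sheaves.

\section{Stacks and localizing invariants}\label{sec.prelim}

\subsection{Admissible stacks}

\begin{defn}\label{def.adm}
A noetherian algebraic stack is \emph{basic} if it has affine diagonal, every coherent sheaf on it is a quotient of a vector bundle, and its cohomological dimension for quasi-coherent sheaves is finite. A noetherian algebraic stack $Z$ is \emph{admissible} if there are open substacks $\emptyset=Z_0\subseteq\dots\subseteq Z_r=Z$ and quasi-affine \'etale morphisms $Z'_s\to Z_s$ from basic stacks which are isomorphisms over $(Z_s\setminus Z_{s-1})_{\rm red}$.
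\end{defn}

Noetherian schemes are admissible, and so are noetherian algebraic spaces \cite[Prop.~5.7.6]{RG}. In characteristic zero, $[X/G]$ is basic if $G$ is a linear algebraic group and $X$ is of finite type with an ample $G$-linearized line bundle. Both classes of stacks are stable under passing to a projective bundle or to the source of a quasi-affine morphism of finite type.

Let $Z$ be admissible. The stable category $\QCoh(Z)$ is compactly generated, its compact objects are the perfect complexes, and the same holds with supports in a closed subset \cite[Thm.~C, Prop.~8.4]{HR}. An \emph{algebra on $Z$} is an algebra $R$ in $\QCoh(Z)$, and $\Perf(Z,R)$ is the category of compact $R$-modules. A \emph{$Z$-linear category} is a small, stable, idempotent complete module over $\Perf(Z)$. For such a category $\sC$ we put $\sC\otimes R=\sC\otimes_{\Perf(Z)}\Perf(Z,R)$. This operation preserves exact sequences.

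A \emph{localizing invariant} is a functor $\sF$ to a stable category which sends exact sequences to fibre sequences. It need not preserve filtered colimits. We abbreviate $\sF(\Perf(Z,R))$ to $\sF(Z,R)$ or $\sF(R)$. Comparing categories with supports, one sees that any localizing invariant of $Z$-linear categories satisfies Nisnevich descent:
\begin{equation}\label{eq.nis}
\sF(Z_s)\simeq\sF(Z_{s-1})\times_{\sF(Z'_s\times_{Z_s}Z_{s-1})}\sF(Z'_s).
\end{equation}
We use the same language for quasi-compact, quasi-separated spectral schemes, for which Zariski descent is enough.

\subsection{Pullbacks of algebras}

\begin{thm}[Land--Tamme]\label{thm.LT}
Let $Z$ be an admissible stack or an affine spectral scheme, and let $P=B\times_HC$ be a pullback of algebras on $Z$. There is a map of algebras $C\to Q$, with underlying map $C\to C\otimes_PB$, such that
\[
\fib\bigl(\sF(P)\to\sF(B)\bigr)\simeq\fib\bigl(\sF(C)\to\sF(Q)\bigr)
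\]
for every localizing invariant $\sF$ of $Z$-linear categories.
\end{thm}

\begin{proof}
We recall the argument of \cite{LT}, which works over $Z$ without change. Let $\sG$ be the category of triples $(x,y,\alpha)$ with $x\in\Perf(Z,C)$, $y\in\Perf(Z,B)$ and $\alpha\colon x\otimes_CH\to y\otimes_BH$ an arbitrary map. The functor $\Perf(Z,P)\to\sG$ sending $P$ to $p=(C,B,\id)$ is fully faithful, as $P$ is a pullback. Let $\sQ$ be the idempotent completion of the quotient. The functor $x\mapsto(x,0,0)$ is also fully faithful, with quotient $\Perf(Z,B)$. So the fibres of $\sF(P)\to\sF(B)$ and of $\sF(C)\to\sF(\sQ)$ both agree with the fibre of $\sF(P)\oplus\sF(C)\to\sF(\sG)$.

The objects $p$ and $z=(C,0,0)$ generate the $Z$-linear category $\sG$. Hence $\sQ=\Perf(Z,Q)$, where $Q$ is the internal endomorphism algebra of $z$ in the quotient. In $\sG$ the internal mapping object from $p$ to $z$ is $C$, and the one from $z$ to $p$ is $\fib(C\to H)\simeq\fib(P\to B)$. Thus $Q$ is the cofibre of $C\otimes_P\fib(P\to B)\to C$.
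\end{proof}

\subsection{Connectivity}

A spectrum-valued localizing invariant $L$ of stable categories is \emph{$\delta$-connective} if, for all $j\ge1$, it sends maps of connective ring spectra with $j$-connective fibre to maps with $(j+\delta)$-connective fibre \cite[Def.~2.5]{LT}. It is \emph{connective} if this holds for some $\delta\in\Z$. For instance, $K$-theory is $1$-connective.

\begin{prop}\label{prop.conn}
Let $L$ be $\delta$-connective and let $Z$ be admissible. There is an integer $d$ such that, for every map $R\to R'$ of connective algebras on $Z$ with $j$-connective fibre, $j\ge1$, the fibre of $L(Z,R)\to L(Z,R')$ is $(j+\delta-d)$-connective.

If $Z$ is basic, any upper bound $d\ge1$ for its cohomological dimension will do. For $L=K$ the bound $d=0$ is allowed too.
\end{prop}

For schemes, and for spectral schemes, the first assertion follows from Zariski descent, with $d$ depending only on the underlying scheme. For stacks we use the resolution by connective rings of Levy--Sosnilo \cite{LS}. We include their argument in the form that gives the stated bound.

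Let $\sD$ be a presentable stable category with a set $\sH$ of compact generators. Let $\sD^+$ consist of those $x$ for which $\Hom(h,x)$ is connective for all $h\in\sH$. We say that $(\sD,\sH)$ has \emph{width $\le d$} if $\sH[d]\subseteq\sD^+$ and if $\sD^+$ lies in the closure of $\sH$ under colimits and extensions.

\begin{lem}\label{lem.width}
Let $d,j\ge1$ and let $(\sD,\sH)$ have width $\le d$. Let $\phi\colon\sD\to\sD'$ be a functor of presentable stable categories, with right adjoint $\psi$, which sends $\sH$ to a set of compact generators. Assume that $\fib(x\to\psi\phi x)\in\sD^+[j]$ for all $x\in\sD^+$. Then the fibre of $L(\sD^\omega)\to L(\sD'^\omega)$ is $(j+\delta-d)$-connective.
\end{lem}

\begin{proof}
The set $\sH$ generates a weight structure on $\sD$ whose connective part is $\sD^+$ \cite[Thm.~5]{Pau}. Each $h\in\sH$ has weights in $[-d,0]$, so it is a finite extension of shifts of objects of the heart. The heart is closed under sums. Hence it contains an object $w$ whose thick closure contains $\sD^\omega$. The ring $S=\End(w)$ is connective, and $S\to S'=\End(\phi w)$ has $j$-connective fibre. We get a map of exact sequences
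\[
\xymatrix@R=3ex{
\sD^\omega\ar[r]\ar[d]&\Perf(S)\ar[r]\ar[d]&\Perf(T)\ar[d]\\
\sD'^\omega\ar[r]&\Perf(S')\ar[r]&\Perf(T').
}
\]
Here $T=\cofib(\Theta(w)\to S)$, where $\Theta\colon\sD\to\Mod(S)$ is the colimit-preserving functor which agrees with $\Hom(w,-)$ on $\sD^\omega$. Likewise $T'=\cofib(\Theta'(\phi w)\to S')$. The map $\Theta(x)\otimes_SS'\to\Theta'(\phi x)$ is an equivalence for compact $x$, hence for all $x$. So $T'\simeq T\otimes_SS'$.

For $h\in\sH$ the spectrum $\Theta(h)$ is $(-d)$-connective. Since $w\in\sD^+$, the same holds for $\Theta(w)$, and $T$ is $(1-d)$-connective. Let $x$ be a $T$-module whose underlying spectrum is connective. As an $S$-module it is generated by $S$ under colimits. Because $x\simeq x\otimes_ST$, it is generated by $T$ under colimits as a $T$-module. So $(\Mod(T),\{T\})$ has width $\le d-1$. Moreover $x\to x\otimes_TT'\simeq x\otimes_SS'$ has $j$-connective fibre.

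It follows that the fibre of $L(T)\to L(T')$ is $(j+\delta-d+1)$-connective: for $d=1$ by the assumption on $L$, and for $d>1$ by induction. The diagram gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.conn}]
By~\eqref{eq.nis} we may assume that $Z$ is basic of cohomological dimension $\le d$. Every $x\in\QCoh(Z)$ is represented by a complex of quasi-coherent sheaves \cite[Thm.~1.2]{HNR}. So $\pi_0x$ is generated by the images of maps $V\to x$ from vector bundles. Let $\sD$ be the category of $R$-modules and $\sH=\{V\otimes R\}$. It follows that $\sH$ generates $\sD$, that objects of $\sD^+$ are connective, and that the t-structure generated by $\sH$ is the standard one. Hence $(\sD,\sH)$ has width $\le d$.

Put $J=\fib(R\to R')$. The left module $J[-j]$ is built from modules $R\otimes V$ by colimits and extensions. The class $\sD^+$ is stable under these operations and under tensoring with vector bundles, and membership depends only on the underlying object of $\QCoh(Z)$. So $x\otimes_RJ\in\sD^+[j]$ for $x\in\sD^+$, and Lemma~\ref{lem.width} applies. If $d=0$, then $\Perf(Z,R)$ is the filtered union of the categories of perfect modules over the connective rings $\End(V\otimes R)$, and we use that $K$-theory preserves filtered colimits.
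\end{proof}

\subsection{Towers}\label{subsec.towers}

A tower $(F_n)_{n\ge1}$ in a stable category is \emph{uniformly null} if there is $c$ such that all maps $F_{n+c}\to F_n$ are null. A tower of spectra is \emph{linearly null} if there is $c$ such that $F_{n+ci}\to F_n$ factors through an $i$-connective spectrum for all $n,i\ge1$. After doubling $c$, this implies the conclusion of Theorem~\ref{thm.main}. A cofiltered system of spectra $(F_\alpha)$ is \emph{weakly $i$-connective} if for every $\alpha$ some transition map $F_\beta\to F_\alpha$ factors through an $i$-connective spectrum. It is \emph{weakly null} if this holds for all $i$.

All these conditions are stable under extensions. Indeed, let $F'\to F\to F''$ be a fibre sequence, and suppose that $F''_m\to F''_l$ factors through $G''$ and $F'_l\to F'_n$ through $G'$. Then $F_m\to F_n$ factors through
\[
(F_l\times_{F''_l}G'')\sqcup_{F'_l}G',
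\]
which is an extension of $G''$ by $G'$. Consequently each of the three kinds of null systems forms a thick subcategory, and we can pass to the Verdier quotient.

\section{Nilpotent modules}\label{sec.nil}

\subsection{Joins of algebras}

Let $\sV$ be a presentably symmetric monoidal stable category with unit $\one$, and let $\sM$ be a presentable $\sV$-module. The \emph{join} of two commutative algebras in $\sV$ is
\[
B*C=B\times_{B\otimes C}C.
\]
The fibre of $\one\to B*C$ is the tensor product of the fibres of $\one\to B$ and $\one\to C$. The join is associative, since an iterated join is the limit of a punctured cube of tensor products. It commutes with exact symmetric monoidal functors. The powers $D^{*l}$ are the partial totalizations of the Amitsur complex of $D$, as used in \cite{Mat}. That structure appears after passing to powers is also the theme of \cite{Bur}, but we need no obstruction theory.

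\begin{lem}\label{lem.key}
Let $x$ be a $B$-module and $y$ a $C$-module in $\sM$.
\begin{itemize}
\item[(i)] Every map $x\to y$ in $\sM$ underlies a map of $B*C$-modules.
\item[(ii)] Every extension of $x$ by $y$ in $\sM$ admits a $B*C$-module structure.
\item[(iii)] Every retract of $y$ in $\sM$ admits a $C*C$-module structure.
\end{itemize}
\end{lem}

\begin{proof}
The map in (i) factors as $x\to x\otimes C\to y$, where the first map is $B$-linear and the second is $C$-linear. The middle term is a $B\otimes C$-module, so the two actions of $B*C$ on it agree. For (ii) apply (i) to the map $x\to y[1]$ and take the fibre.

The two projections $C*C\to C$ are homotopic, as one sees by composing with the multiplication $C\otimes C\to C$. So by (i) the idempotent of $y$ defining a retract lifts to an endomorphism of a $C*C$-module. The mapping telescope of this endomorphism proves (iii).
\end{proof}

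We call $x\in\sM$ \emph{$D$-nilpotent of exponent $\le l$} if it admits a $D^{*l}$-module structure. By the lemma, nilpotent objects form a thick subcategory. Exponents add in extensions and at most double for retracts.

The main example is the following. Let $\sV$ be the category of modules over a connective commutative algebra $O$ on a stack, let $\sM$ be the category of modules over a connective $O$-algebra $R$, and let $D$ be connective with $\pi_0D=\pi_0O/J$. A discrete $R$-module killed by $J$ is a module over $\pi_0(R\otimes_OD)$. Therefore
\begin{equation}\label{eq.exponent}
\parbox{0.82\textwidth}{an $R$-module with at most $j$ non-zero homotopy sheaves, all killed by $J^N$, is $D$-nilpotent of exponent $\le Nj$.}
\end{equation}

\begin{lem}\label{lem.retract}
Assume that the cofibre of $\one\to B$ admits a $C$-module structure, and put $P=B*C$. Then there is a $\sV$-linear colimit-preserving functor $\rho\colon\Mod_P(\sV)\to\sV$ with
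\[
\rho(-\otimes P)\simeq\id\quad\text{and}\quad\rho(-)\otimes B\simeq-\otimes_PB.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem.key}(i) the map $B\to\cofib(\one\to B)$ is $P$-linear. Its fibre is a map of $P$-modules $N\to B$ whose underlying map is $\one\to B$. It induces an equivalence $N\otimes B\to B$ of $P\otimes B$-modules. Take $\rho=-\otimes_PN$.
\end{proof}

\subsection{Algebras supported on the center}

\begin{defn}
A map $C\to C'$ of commutative algebras is \emph{$D$-trivial} if it lifts to a map of commutative algebras $C\to D*C'$.
\end{defn}

Equivalently, the map of commutative $D$-algebras $D\otimes C\to D\otimes C'$ factors through $D$. From the first description, the composite of a $D$-trivial map and a $D'$-trivial map is $D*D'$-trivial. From the second, $D$-trivial maps are stable under tensor products. The notion is compatible with base change.

\begin{prop}\label{prop.torsion}
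Let $L$ be a connective localizing invariant and let $Z$ be admissible. There is an integer $e$ with the following property. Let $O$ be a connective commutative algebra on $Z$, and let $C$, $C'$, $D$ be connective commutative $O$-algebras with $\pi_0D=\pi_0O/J$. Let $R$ be a connective $O$-algebra with $J^N\pi_0R=0$. If $j\ge1$ and $C\to C'$ is $D^{*Nj}$-trivial, then
\[
\fib\bigl(L(R)\to L(R\otimes_OC)\bigr)\to\fib\bigl(L(R)\to L(R\otimes_OC')\bigr)
\]
factors through a $(j-e)$-connective spectrum.
\end{prop}

\begin{proof}
Denote the map by $\theta(R)$. It is functorial in the $O$-linear category $\Perf(Z,R)$. Put $R'=\tau_{<j}R$ and $D'=D^{*Nj}$. By Proposition~\ref{prop.conn}, the map from the target of $\theta(R)$ to the target of $\theta(R')$ has $(j-e)$-connective fibre, for some $e$ depending only on $L$ and $Z$. So it is enough to show that $\theta(R')$ is null.

By~\eqref{eq.exponent} the diagonal bimodule $R'$ admits a $D'$-module structure in the category of $R'$-bimodules over $O$. It thus becomes an $(R'\otimes_OD',R')$-bimodule, and tensoring with it is an $O$-linear left inverse of
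\[
\Perf(Z,R')\to\Perf(Z,R'\otimes_OD').
\]
Hence $\theta(R')$ is a retract of $\theta(R'\otimes_OD')$. The latter map is null because $D'\otimes_OC\to D'\otimes_OC'$ factors through $D'$.
\end{proof}

\subsection{The adic tower}

The next statement is an Artin--Rees lemma on the level of commutative algebras.

\begin{prop}\label{prop.adic}
Let $X$ be admissible, let $I\subseteq\sO_X$ be a coherent ideal, and put $C_n=\sO_X/I^n$ and $D=C_1$. There is an integer $c$ such that $C_{n+cl}\to C_n$ is $D^{*l}$-trivial for all $n,l\ge1$.
\end{prop}

\begin{proof}
By composition it is enough to treat $l=1$. At the cost of increasing $c$ we may assume that $n$ is large. Let $p\colon X'\to X$ be the blow-up of $I$, and put $J=I\sO_{X'}$ and $\bar C_n=\sO_{X'}/J^n$. The ideal $J$ is invertible, so $\bar C_c*\bar C_n=\bar C_{c+n}$.

The colimit of $p^*D\otimes J^{-c}$ over $c$ is zero, and $\sO_{X'}$ is compact. So for some $c$ the canonical section of $J^{-c}$ is null-homotopic on the derived stack $\Spec(p^*D)$. This stack then maps to the derived zero locus of the section, which gives a map of commutative algebras $\bar C_c\to p^*D$. Hence $\bar C_{n+c}\to\bar C_n$ lifts to $p^*D*\bar C_n$ for all $n$.

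For large $n$ we have $I^n\simeq p_*J^n$ by Serre's theorems. The square
\[
\xymatrix@R=3ex{
D*C_n\ar[r]\ar[d]&p_*(p^*D*\bar C_n)\ar[d]\\
C_n\ar[r]&p_*\bar C_n
}
\]
is then cartesian, because the map on vertical fibres is the equivalence $D\otimes I^n\to p_*(p^*D\otimes J^n)$. So the lift found on $X'$ induces a lift of $C_{n+c}\to C_n$ to $D*C_n$.
\end{proof}

\section{D\'evissage of abstract blow-ups}\label{sec.dev}

Consider a square~\eqref{eq.square} with $X$ and $\tilde X$ admissible and $f$ representable. In this section $\sF$ is a localizing invariant of $X$-linear categories, with values in any stable category, which satisfies the following condition.
\begin{quote}
$(\dagger)$ If $Z$ is an admissible stack over $X$ and $R$ is a connective algebra on $Z$ which vanishes over $U$, then $\sF(Z,R)\simeq0$.
\end{quote}
Note that for such $R$ a power of $I$ kills the unit section, and hence kills $\pi_0R$.

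\begin{thm}\label{thm.devissage}
The map $\sF(X)\to\sF(\tilde X)$ is an equivalence.
\end{thm}

\subsection{Affine morphisms and blow-ups}

\begin{prop}\label{prop.affine}
Let $Z$ be admissible over $X$. Let $O\to B$ be a map of connective commutative algebras on $Z$ whose fibre has finitely many non-zero homotopy sheaves, each killed by a power of $I$. Then $\sF(O)\to\sF(B)$ is an equivalence.
\end{prop}

\begin{proof}
We work with $O$-modules and put $D=\pi_0O/I\pi_0O$. By~\eqref{eq.exponent} the cofibre of $O\to B$ is a module over some $C=D^{*l}$. The map $O\to C$ has connective fibre, so $C$ and $P=B*C$ are connective. Thus $C$ and the algebra $Q$ of Theorem~\ref{thm.LT} are connective and vanish over $U$. By $(\dagger)$ the map $\sF(P)\to\sF(B)$ is an equivalence.

The functor $\rho$ of Lemma~\ref{lem.retract} preserves compact objects, since it sends $x\otimes P$ to $x$. In the sequence
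\[
\sF(O)\to\sF(P)\xrightarrow{\rho}\sF(O)\to\sF(B)
\]
the composite of any two consecutive maps is an equivalence. So all three maps are equivalences.
\end{proof}

\begin{lem}\label{lem.blowup}
Let $Z$ be admissible over $X$. Let $s\colon V\to\sO_Z$ be a map from a vector bundle which is surjective over $U$, and let $\fb$ be its image. Then $\sF(Z)\to\sF(\Bl_\fb Z)$ is an equivalence.
\end{lem}

\begin{proof}
We may assume that $V$ has constant rank $r\ge1$. Let $R$ be the Koszul algebra of $s$, and let $Z'$ be the derived blow-up of $Z$ in $\Spec R$. By \cite[Thm.~C]{Khan} the category $\Perf(Z')$ has a $Z$-linear semi-orthogonal decomposition into $\Perf(Z)$ and $r-1$ copies of $\Perf(Z,R)$. So $\sF(Z)\simeq\sF(Z')$ by $(\dagger)$.

Inside the projective bundle $\mathbb P(V)$, the stack $Z'$ is the derived zero locus of the restriction of $s$ to $\ker(V\to\sO(1))$. Hence $\sO_{Z'}$ is a bounded commutative algebra on $\mathbb P(V)$ with coherent homotopy sheaves. The map $\sO_{Z'}\to\sO_{\Bl_\fb Z}$ is an equivalence over $U$, so Proposition~\ref{prop.affine} applies to it.
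\end{proof}

\subsection{Reduction to blow-ups}

\begin{lem}\label{lem.dominate}
If $X$ is basic, there is a coherent ideal $\fb\subseteq\sO_X$ with zero set $|Y|$ such that $\Bl_\fb X$ and $\Bl_{\fb\sO_{\tilde X}}\tilde X$ are isomorphic over $X$.
\end{lem}

\begin{proof}
By the theorem of Totaro and Gross \cite{Gro} there is a $\GL_r$-torsor $W\to X$ with $W$ a scheme. By \cite[Cor.~5.7.12]{RG} there is an ideal $\fa\subseteq\sO_W$, trivial over $U$, such that $\Bl_\fa W\to W$ factors through $\tilde X\times_XW$. Replacing $\fa$ by $I\fa$, we may assume $\fa\subseteq I\sO_W$.

Let $\fb$ be the smallest ideal of $\sO_X$ with $\fa\subseteq\fb\sO_W$. On a chart which trivializes the torsor, it is generated by the coefficients of the elements of $\fa$ in a basis of the free abelian group $\Z[\GL_r]$. This description commutes with base change, so $\fb$ is well defined. Its zero set is $|Y|$.

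Put $X'=\Bl_\fb X$ and $W'=W\times_XX'$. Then $\fa\sO_{W'}=\fb\fa'$ for an ideal $\fa'$ whose coefficients generate $\sO_{X'}$. As the fibres of $W'\to X'$ are reduced, $\Omega=W'\setminus V(\fa')$ is a smooth cover of $X'$. The ideal $\fa\sO_\Omega$ is invertible, so we get a map $\Omega\to\Bl_\fa W\to\tilde X$ over $X$. Its two pullbacks to $\Omega\times_{X'}\Omega$ agree on the schematically dense preimage of $U$. Since $f$ is representable and separated, they agree everywhere, and the map descends to $X'\to\tilde X$.

The universal property of blow-ups now gives maps in both directions between the two stacks in the statement. They are mutually inverse by the same density argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.devissage}]
By~\eqref{eq.nis} we may assume that $X$ is basic. The ideal $\fb$ of Lemma~\ref{lem.dominate} is the image of a map $s\colon V\to\sO_X$ from a vector bundle. Apply Lemma~\ref{lem.blowup} to $s$ and to $f^*s$. It shows that both $\sF(X)$ and $\sF(\tilde X)$ map to $\sF(\Bl_\fb X)$ by an equivalence.
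\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\subsection{Estimates for Tor}

Let $A$ be a noetherian ring with an ideal $I$. Put $U=\Spec A\setminus V(I)$, $C_n=A/I^n$ and $D=C_1$.

\begin{lem}\label{lem.syzygy}
Let $P$ be a bounded, connective, noetherian commutative $A$-algebra. Let $M$ be a finitely generated discrete $P$-module which is perfect over $U$. Then for some $N$ the map $I^N\otimes_AM\to M$ factors through a perfect $P$-module.
\end{lem}

\begin{proof}
For any $s$ there is a map $F\to M$ from a perfect module whose cofibre $M'$ is $s$-connective. As $M'$ is bounded, $T=\Hom_P(M,M')$ has homotopy bounded above, and its formation commutes with localization. So $T|_U$ is $(s-e)$-connective with $e$ independent of $s$. For large $s$, Deligne's formula gives
\[
\colim_N\pi_0\Hom_A(I^N,T)=\pi_0\Gamma(U,T)=0.
\]
Hence $I^N\otimes_AM\to M\to M'$ is null for some $N$.
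\end{proof}

Part (i) of the next lemma is a syzygetic Artin--Rees statement of the kind studied by Eisenbud and Huneke \cite{EH}.

\begin{lem}\label{lem.tor}
Let $B$ be a finitely generated commutative $A$-algebra which is flat over $U$, and put $R_n=B\otimes_AC_n$. There are integers $c$ and $l$ such that for all $n\ge1$:
\begin{itemize}
\item[(i)] the map $\pi_jR_{n+c}\to\pi_jR_n$ vanishes for all $j\ge1$;
\item[(ii)] the $A$-module $\tau_{\ge1}R_n$ is $D$-nilpotent of exponent $\le l$.
\end{itemize}
\end{lem}

\begin{proof}
Write $B$ as a quotient of a polynomial ring $P$ over $A$, and choose a resolution $F_\bullet\to B$ by finite free $P$-modules. Fix $j\ge1$. By the Artin--Rees lemma for $\partial F_j\subseteq F_{j-1}$ there is $c_j$ such that $\partial z\in I^{n+c_j}F_{j-1}$ implies $z\in I^nF_j+\partial F_{j+1}$. So $\pi_jR_{n+c_j}\to\pi_jR_n$ vanishes and $I^{c_j}\pi_jR_n=0$ for all $n$. It remains to treat all large $j$ at once.

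The $P$-module $B$ is perfect over $U$, because $P$ is smooth over $A$ and $B$ is flat there. By Lemma~\ref{lem.syzygy} some map $I^N\otimes_AB\to B$ factors through an $A$-module of Tor-amplitude $\le s$, for some $s\ge0$. By Proposition~\ref{prop.adic} there is $c$ such that $I^{n+c}\to I^n$ factors through $I^{\otimes N}\otimes_AI^n$, and hence through $I^N\otimes_AI^n$, for all $n$. So $B\otimes_AI^{n+c}\to B\otimes_AI^n$ factors through an $s$-truncated module. This gives (i) for $j>s+1$.

Similarly, $I^N\otimes_AR_n\to R_n$ factors through an $s$-truncated module. Therefore $I^N\otimes_A\tau_{>s}R_n\to\tau_{>s}R_n$ is null. So $\tau_{>s}R_n$ is a retract of $C_N\otimes_A\tau_{>s}R_n$ and has exponent $\le2N$. This gives (ii).
\end{proof}

\subsection{Derived and ordinary exceptional fibres}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $L$ be a connective localizing invariant and put $C_n=\sO_X/I^n$. For an $X$-linear category $\sC$ consider the tower
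\begin{equation}\label{eq.G}
G_n(\sC)=\fib\bigl(L(\sC)\to L(\sC\otimes C_n)\bigr).
\end{equation}
We view $G$ as a localizing invariant with values in towers modulo linearly null towers. It satisfies $(\dagger)$. Indeed, suppose that $I^N\pi_0R=0$. By Propositions~\ref{prop.adic} and~\ref{prop.torsion}, the map $G_{n+cNj}(Z,R)\to G_n(Z,R)$ factors through a $(j-e)$-connective spectrum for all $n,j\ge1$.

Theorem~\ref{thm.devissage} now shows that the fibre of $G_n(X)\to G_n(\tilde X)$ is linearly null. Put $R_n=f^*C_n$, so that $\pi_0R_n=\sO_{E_n}$. It remains to prove that the fibre of
\begin{equation}\label{eq.compare}
L(\tilde X,R_n)\to L(\tilde X,\pi_0R_n)
\end{equation}
is linearly null.

Apply Lemma~\ref{lem.tor}(i) on finitely many smooth affine charts. We find $c'$ such that $\pi_jR_{n+c'}\to\pi_jR_n$ vanishes for all $n,j\ge1$. Fix $j\ge1$ and write $S_n=\tau_{<j}R_n$ and $M_n=(\pi_jR_n)[j+1]$. By \cite[Cor.~7.4.1.28]{HA}, applied in the category of towers, the map $\tau_{\le j}R_n\to S_n$ is naturally a pullback of the zero section $S_n\to S_n\oplus M_n$. The map of pairs $(S_{n+c'},M_{n+c'})\to(S_n,M_n)$ factors through $(S_n,0)$. Hence the map of arrows
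\[
(\tau_{\le j}R_{n+c'}\to S_{n+c'})\to(\tau_{\le j}R_n\to S_n)
\]
factors through an equivalence. So the transition maps of length $c'$ are null on the fibres of $L(\tau_{\le j}R_n)\to L(\tau_{<j}R_n)$.

By Subsection~\ref{subsec.towers}, the transition maps of length $c'j$ are null on the fibres of $L(\tau_{\le j}R_n)\to L(\pi_0R_n)$. By Proposition~\ref{prop.conn}, the fibre of $L(R_n)\to L(\tau_{\le j}R_n)$ is $(j-e')$-connective with $e'$ independent of $n$ and $j$. Thus the fibre of~\eqref{eq.compare} is linearly null.
\end{proof}

\section{Bounds independent of the degree}\label{sec.uniform}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
Put $A=\Q[a,x,y]/(axy)$, $B_0=\Q[x,y]/(xy)$ and $B=B_0[a]$. The annihilator of $a^n$ in $A$ is $(xy)$, so $a^nA$ maps isomorphically onto $a^nB$. By Corti\~nas' theorem \cite{Cor}, $\pi_iF_n\otimes\Q$ is naturally isomorphic to the birelative cyclic homology group over $\Q$ in the exact sequence
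\[
HC_i(A,a^nA)\to HC_i(B,a^nB)\xrightarrow{\partial}HC_{i-1}(A,B,a^n).
\]
Give $a$ weight $1$ and $x,y$ weight $0$, and indicate the part of weight $m$ by a superscript. We show for $i\ge2(m-n)+5$:
\begin{itemize}
\item[(a)] the map $HC_i(B,a^mB)^{(m)}\to HC_i(B)^{(m)}$ is non-zero;
\item[(b)] the map $HC_i(A,a^nA)^{(m)}\to HC_i(A)^{(m)}$ is zero.
\end{itemize}
This suffices. Take a class $\xi$ with non-zero image in (a). By (b), its image in $HC_i(B,a^nB)$ does not come from $HC_i(A,a^nA)$. So $\partial\xi$ survives from level $m$ to level $n$.

We use two standard facts \cite[4.1.13, \S5.4]{Lod}. In the positive part of a graded $\Q$-algebra the periodicity operator vanishes, so that $HH_q\to HC_q$ is surjective and $HC_q\to HH_{q+1}$ is injective. And the Hochschild complex of a free commutative dg-algebra is naturally equivalent to its algebra of differential forms, where $dv$ has degree $|v|+1$.

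For (a), the weight $m$ part of the Hochschild complex of $\Q[a]/a^m$ is acyclic. In the model with a generator $\epsilon$ killing $a^m$, it has the basis $a^m$, $\epsilon$, $a^{m-1}da$, $d\epsilon$, and these cancel in pairs. So $HC(B/a^m)^{(m)}=0$, and the map in (a) is bijective. The weight $m$ part of the mixed complex of $\Q[a]$ is free of rank one, whence $HC_i(B)^{(m)}\cong HH_i(B_0)$.

This group is non-zero for all $i\ge1$. Indeed, $(x\otimes y)^{\otimes r}$ is a non-zero cycle of degree $2r-1$ in Connes' complex of the ideal $(x,y)\subseteq B_0$. It is not a boundary, since no chain of degree $2r$ has polynomial degree $2r$. By the first fact, $HH_{2r-1}(B_0)$ and $HH_{2r}(B_0)$ are non-zero.

For (b), let $A'=A[\epsilon]$ be the Koszul dg-algebra with $\partial\epsilon=a^{n-1}$. The map $a^nz\mapsto az\epsilon$ is well defined, and it gives a map of graded dg-algebras $[a^nA\to A]\to A'$. So $A\to A'$ factors through $A/a^n$ up to quasi-isomorphism. It is therefore enough to show that $HC_i(A)^{(m)}\to HC_i(A')^{(m)}$ is injective. By the first fact this follows from the injectivity of
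\begin{equation}\label{eq.hh}
HH_{i+1}(A)^{(m)}\to HH_{i+1}(A')^{(m)}.
\end{equation}

Resolve $A$ by $\Q[a,x,y,e]$ with $\partial e=axy$. In its algebra of forms, every generator other than $dx$ and $dy$ has degree at most twice its weight. So $HH(A)^{(m)}$ vanishes above degree $2m+2$, which settles the case $n=1$. For $n\ge2$, the cofibre of $HH(A)\to HH(A')$ is spanned by the monomials containing $\epsilon$ or $d\epsilon$. These two generators have weight $n-1\ge1$ and degree $\le2$. Splitting off one of them, we see that such a monomial of weight $m$ has degree at most
\[
2+2(m-n+1)+2<i+2.
\]
Hence~\eqref{eq.hh} is injective.
\end{proof}

\subsection{Smooth complements}

We now prove Theorem~\ref{thm.smooth}. Let $L$ be a localizing invariant of $k$-linear categories, and define $G$ by~\eqref{eq.G}. Throughout, ``nilpotent'' means $D$-nilpotent for $D=\sO_X/I$.

\begin{prop}\label{prop.smoothder}
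In the situation of Theorem~\ref{thm.smooth}, the fibre of $G(X)\to G(\tilde X)$ is uniformly null.
\end{prop}

\begin{proof}
By Zariski descent we may assume $X=\Spec A$. We consider $k$-linear colimit-preserving functors between presentable $A$-linear categories, and we let $\Mod(A)$ act on them through the source. Nilpotence of such a functor is preserved by composing with $A$-linear functors on either side.

\smallskip\noindent{\it Step 1. The cofibre $\Psi$ of the counit $f^*f_*\to\id$ is nilpotent.}
Functors correspond to kernels on the derived product $\tilde X\times_k\tilde X$ \cite{BFN}. This product and $A\otimes_kA$ are bounded, since $k$ has finite global dimension. The kernel of $f^*f_*$ is $\Gamma=(f\times f)^*A$, where $A$ is the diagonal $A\otimes_kA$-module. As $U$ is smooth, this module is perfect over $U\times_kX$. By Lemma~\ref{lem.syzygy}, some map $I^N\otimes_A\Gamma\to\Gamma$ factors through an $s$-truncated object, with $s\ge0$. As in the proof of Lemma~\ref{lem.tor}, it follows that $\tau_{>s}\Gamma$ is nilpotent. The cofibre of $\tau_{\le s}\Gamma\to\Delta_*\sO_{\tilde X}$ is bounded and coherent, and it vanishes over $U\times_k\tilde X$. So it is nilpotent too.

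\smallskip\noindent{\it Step 2. Reduction to a quotient category.}
Put $B=\Gamma(\tilde X,\sO)$. The cofibre of $A\to B$ is bounded, coherent and supported on $Y$, so it is a module over some $C=D^{*l}$. Put $P=B*C$. As in the proof of Theorem~\ref{thm.LT}, let $\sG$ be the category of triples $(x,y,\alpha)$, now with $x\in\Perf(C)$, $y\in\Perf(\tilde X)$ and $\alpha\colon f^*x\to y\otimes_AC$ a $C$-linear map. Let $\sQ$ be the idempotent completion of the quotient of $\sG$ by $\Perf(P)$. Then
\[
\fib\bigl(G(P)\to G(\tilde X)\bigr)\simeq\fib\bigl(G(C)\to G(\sQ)\bigr).
\]
The tower $G(C)$ is uniformly null by Proposition~\ref{prop.adic}. By Lemma~\ref{lem.retract}, the functor $\Perf(P)\to\Perf(B)\subseteq\Perf(\tilde X)$ is $f^*\rho$ for a left inverse $\rho$ of $\Perf(A)\to\Perf(P)$. Arguing as in Proposition~\ref{prop.affine}, we are reduced to showing that $G(\sQ)$ is uniformly null.

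\smallskip\noindent{\it Step 3. The identity of $\sQ$ is nilpotent.}
We pass to ind-completions. The quotient functor $q$ has an $A$-linear colimit-preserving right inverse, so it is enough to show that $q$ is nilpotent. Now $q(x,y,\alpha)$ is naturally an extension of $q(x,0,0)$ by $q(0,y,0)$. The first functor factors $A$-linearly through $\Mod(C)$, so it is nilpotent. By Step~1 we may replace the second by $q(0,f^*f_*y,0)$. As $q$ kills the triples coming from $A$-modules, this is equivalent to $q(f_*y\otimes_AC,0,0)[-1]$, which again factors through $\Mod(C)$.

\smallskip\noindent{\it Step 4. Conclusion.}
Since $\Perf(\tilde X)$ has a single generator, $\sQ=\Perf(Q)$ for an $A$-algebra $Q$. Let $\iota_n\colon\Perf(Q)\to\Perf(Q_n)$ be the base change to $Q_n=Q\otimes_AC_n$. By Step~3, the diagonal $Q$-bimodule over $k$ is a module over some $D'=D^{*l'}$, where $A$ acts from the left. By Proposition~\ref{prop.adic} there is $c$ such that $C_m\to C_n$ lifts to $D'*C_n$ whenever $m=n+c$.

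The resulting map $C_m\to D'$ makes $Q$ a $(Q_m,Q)$-bimodule. This bimodule defines a $k$-linear left inverse $\lambda$ of $\iota_m$. The functor $\iota_n\lambda$ and the transition functor $\Perf(Q_m)\to\Perf(Q_n)$ are both given by the $(Q,Q_n)$-bimodule $Q_n$, on which $C_m$ acts through $D'$ and through $C_n$ respectively. By Lemma~\ref{lem.key}(i), applied to the identity of $Q_n$, the two functors are equivalent.

So $L(Q_m)\to L(Q_n)\to G_n(\sQ)[1]$ is null, while $L(Q_m)\to G_m(\sQ)[1]$ has a section. Hence $G_m(\sQ)\to G_n(\sQ)$ is null.
\end{proof}

To return to ordinary fibres we can no longer use Postnikov towers. The following lemma takes their place.

\begin{lem}\label{lem.null}
Let $\Lambda$ and $D'$ be commutative $A$-algebras, and let $o\colon x\to y$ be a map of $\Lambda$-modules which is null over $A$. If the $A$-module $y$ admits a $D'$-module structure, then $o$ is null over $D'*\Lambda$.
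\end{lem}

\begin{proof}
The unit $\eta\colon y\to D'\otimes_Ay$ is $\Lambda$-linear and has an $A$-linear retraction. The retraction is a map from a $D'$-module to a $\Lambda$-module, so $\eta$ is split over $D'*\Lambda$ by Lemma~\ref{lem.key}(i). The map $\eta o$ factors through $D'\otimes_Ao$. The latter is null over $D'$, and hence over $D'*\Lambda$.
\end{proof}

\begin{prop}\label{prop.cartier}
Assume in addition that $I\sO_{\tilde X}$ is invertible. Then the fibre of~\eqref{eq.compare} is uniformly null.
\end{prop}

\begin{proof}
By Zariski descent we may replace $X$ and $\tilde X$ by affine opens $\Spec A$ and $\Spec B$ such that $IB=aB$ for some $a\in I$. Put $R_n=B\otimes_AC_n$ and $S_n=B/a^n$. The Koszul algebra of $a^n$ over $A$ maps to $C_n$, and $a$ is a non-zero divisor of $B$. So the projections $\pi\colon R_n\to S_n$ have compatible sections $\sigma$. Write $\theta\colon R_m\to R_n$ for the transition map. It is enough to find $c$ such that, for $m=n+c$, the maps $\theta$ and $\theta\sigma\pi$ induce equivalent functors on perfect modules.

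Let $g_1\colon C_n\to R_n$ be the canonical map, and let $g_2=\sigma\pi g_1$. Together they make $R_n$ a module over $\Lambda=C_n\otimes_AC_n$. Since $\pi g_1=\pi g_2$, we get a $\Lambda$-linear map
\[
o\colon C_n\to S_n\to(\tau_{\ge1}R_n)[1].
\]
It is null over $A$, because $g_1$ lifts the first arrow to $R_n$. By Lemma~\ref{lem.tor}(ii) its target is a module over $D'=D^{*l}$, with $l$ independent of $n$. By Proposition~\ref{prop.adic} there is $c$ such that $C_m\otimes_AC_m\to\Lambda$ is $D'$-trivial for $m=n+c$. Then $o$ is null over $C_m\otimes_AC_m$ by Lemma~\ref{lem.null}.

So there is a $C_m\otimes_AC_m$-linear map $C_m\to R_n$ sending $1$ to $1$. Extending scalars along $g_2$, we obtain an equivalence between the two $C_m\otimes_AR_n$-module structures on $R_n$ defined by $g_1$ and $g_2$. As $C_m\otimes_AR_n=R_m\otimes_BR_n$, these are the bimodules of $\theta$ and of $\theta\sigma\pi$.
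\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.smooth}]
Propositions~\ref{prop.smoothder} and~\ref{prop.cartier} prove the theorem when $E$ is a Cartier divisor. In particular it holds for $\Bl_E\tilde X\to X$ and for $\Bl_E\tilde X\to\tilde X$. As uniformly null towers form a thick subcategory, it holds for $f$.
\end{proof}

\section{Applications}\label{sec.app}

\subsection{Spectral schemes}

In this subsection we prove Theorem~\ref{thm.spectral}. The formal completion $X^\wedge_Y$ is given by a cofiltered system $(C_\alpha)$ of connective commutative algebras on $X$ which vanish outside $Y$. It is characterized by the property that $\colim_\alpha\Map(C_\alpha,C)$ is contractible for every algebra $C$ of this kind, cf.~\cite[Lem.~8.1.2.2]{SAG}. Its pullback gives $\tilde X^\wedge_Y$.

Choose an ideal of finite type $I\subseteq\pi_0\sO_X$ with zero set $Y$, and put $D=\pi_0\sO_X/I$. The universal property, applied to $D^{*l}*C_\alpha$ and to $C_\alpha$, shows that
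\begin{equation}\label{eq.formal}
\text{for all $\alpha$ and $l$, some transition map $C_\beta\to C_\alpha$ is $D^{*l}$-trivial.}
\end{equation}
This is all we use about the system, and it passes to open subschemes. So we may assume $X=\Spec A$. For an $A$-linear category $\sC$ let $G(\sC)$ be the system of fibres of $L(\sC)\to L(\sC\otimes_AC_\alpha)$, and put
\[
H(\sC)=\fib\bigl(G(\sC)\to G(\sC\otimes_A\Perf(\tilde X))\bigr).
\]
We have to show that $H(A)$ is weakly null.

\begin{claim}\label{cl.discrete}
If $R$ is a connective algebra over $A_0=\pi_0A$, then $H(R)$ is weakly null.
\end{claim}

\begin{proof}
Let $T$ be the base change of $\tilde X$ to $A_0$, and fix $j\ge1$. We use noetherian approximation, see \cite[\S4.4]{SAG} and \cite[IV.8]{EGA}. It provides a finitely generated subring $A'\subseteq A_0$, an ideal $I'\subseteq A'$ generating $I$, and a $j$-truncated noetherian spectral scheme $T'$, proper over $A'$, such that $T'\to\Spec A'$ is an equivalence outside $V(I')$ and
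\[
\tau_{\le j}(T'\times_{A'}A_0)\simeq\tau_{\le j}T
\]
over $A_0$.

Consider the invariant $\sF(\sC)=G(\sC\otimes_{A'}R)$ of $A'$-linear categories, modulo weakly null systems. It satisfies $(\dagger)$ by~\eqref{eq.formal} and Proposition~\ref{prop.torsion}, applied with $O=\sO_Z\otimes_{A'}A_0$. So $\sF(A')\simeq\sF(\tau_{\le0}T')$ by Theorem~\ref{thm.devissage}. Proposition~\ref{prop.affine}, applied to the affine opens of $T'$, gives $\sF(T')\simeq\sF(\tau_{\le0}T')$. Hence the fibre of $G(R)\to G(\Perf(T')\otimes_{A'}R)$ is weakly null.

Both this fibre and $H(R)$ map to the corresponding fibre for $\tau_{\le j}T$. By Zariski descent the two maps have $(j-e)$-connective fibres, where $e$ depends only on $L$ and on the underlying scheme of $T$. As $j$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.spectral}]
For $\delta\in\Z$ consider the following statement.
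\begin{quote}
$(*_\delta)$ For all connective $A$-algebras $R$ and all $j\ge1$, the fibre of $H(R)\to H(\tau_{<j}R)$ is weakly $(j+\delta)$-connective.
\end{quote}
It holds for some $\delta$, because $L$ is connective. We show that $(*_\delta)$ implies $(*_{\delta+1})$. Then it holds for all $\delta$, and the case $R=A$, $j=1$ together with Claim~\ref{cl.discrete} proves the theorem.

Assume $(*_\delta)$. It is enough to show that the fibre of $H(\tau_{\le j}R)\to H(\tau_{<j}R)$ is weakly $(j+1+\delta)$-connective. Put $R_0=\pi_0R$ and $M=(\pi_jR)[j+1]$. Then
\[
\tau_{\le j}R\simeq\tau_{<j}R\times_{R_0\oplus M}R_0.
\]
By Theorem~\ref{thm.LT}, the fibre in question is that of $H(R_0)\to H(Q)$, for a map of algebras $R_0\to Q$ with cofibre $R_0\otimes_{\tau_{\le j}R}M$. This cofibre is $(j+1)$-connective. So $\tau_{<j+2}Q$ is a square-zero extension of $R_0$ with a section. It is therefore a trivial extension, and in particular an $A_0$-algebra.

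By Claim~\ref{cl.discrete} both $H(R_0)$ and $H(\tau_{<j+2}Q)$ are weakly null. Now $(*_\delta)$ shows that $H(Q)$ is weakly $(j+2+\delta)$-connective, which is what we need.
\end{proof}

\subsection{Negative equivariant \texorpdfstring{$K$}{K}-groups}

We first record a nil-invariance statement; compare \cite{LS} for nil-invariance on stacks.

\begin{lem}\label{lem.nilinv}
Let $Z$ be a basic stack of cohomological dimension $\le d$. Then $K_i(Z)\to K_i(Z_{\rm red})$ is bijective for $i\le-d$.
\end{lem}

\begin{proof}
It is enough to treat a square-zero extension $P\to C$ of discrete commutative algebras on $Z$, with kernel $N$. Then $P\simeq C\times_{C\oplus N[1]}C$, and the algebra $Q$ of Theorem~\ref{thm.LT} is connective with $\pi_0Q=C$. Hence
\[
\fib\bigl(K(P)\to K(C)\bigr)\simeq\fib\bigl(K(Q)\to K(\pi_0Q)\bigr)[-1].
\]
By Proposition~\ref{prop.conn} this spectrum is $(1-d)$-connective.
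\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.weibel}]
We follow the induction on $d$ from \cite{KST}. In case (i) put $N_i(X)=K_i^G(X)$ and let $i<-d$. In case (ii) let $N_i(X)$ be the cokernel of the split injection $K_i^G(X)\to K_i^G(V)$ and let $i\le-d$. We must show $N_i(X)=0$.

As $G$ is linearly reductive, the basic stacks $[X/G]$ and $[V/G]$ have cohomological dimension $\le d$. So by Lemma~\ref{lem.nilinv} we may assume that $X$ is reduced. If $d=0$, then $X$ is regular and the assertions are classical \cite{Tho}.

Let $d>0$, so that $i<0$, and let $\xi\in N_i(X)$. By \cite[Prop.~7.3]{HK}, a negative $K$-class on a stack with the resolution property which is smooth and of finite type over a reduced noetherian stack is killed by a sequence of blow-ups of the base in nowhere dense centers. So there is an equivariant abstract blow-up square~\eqref{eq.square}, with $f$ a sequence of equivariant blow-ups and $\dim Y,\dim E<d$, such that $f^*\xi=0$. Theorem~\ref{thm.main} gives an exact sequence of pro-groups
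\[
\bigl(N_{i+1}(E_n)\bigr)_n\to N_i(X)\to N_i(\tilde X)\oplus\bigl(N_i(Y_n)\bigr)_n.
\]
The groups $N_{i+1}(E_n)$ and $N_i(Y_n)$ vanish by induction. Hence $\xi=0$.
\end{proof}

\end{document}
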